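\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sfH}{\mathsf H}
\newcommand{\sfG}{\mathsf G}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}

\begin{document}

\title[Weakly deformed soft waveguides]{Weakly deformed soft waveguides: the critical case and expansions uniform in the depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

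\begin{abstract}
We study the planar Schr\"odinger operator with a potential well of depth $\alpha$ on a strip of width $d+\eps f(x)$, where $f$ has compact support. For bounded $f$ we compute the second term of the weak deformation expansion. In the critical case $\int f=0$ its sign decides whether a bound state exists, and it gives the binding energy, which is of order $\eps^4$. For Lipschitz $f$ we obtain a series that converges uniformly in $\alpha\in(0,\infty]$, the Dirichlet strip included, and a necessary and sufficient condition for binding. We also give simple criteria with optimal constants, which answer two questions of Exner, Kondej and Lotoreichik. Finally, we show that the deciding term can be of any order, and that for a merely continuous $f$ the bound state can appear and disappear infinitely often as $\eps\to0$.
\end{abstract}

\maketitle

\section{Introduction}

A soft waveguide confines a particle by a potential channel of finite depth. As in a tube with hard walls \cite{EK15}, a local change of geometry can create eigenvalues below the essential spectrum. Bending is studied in \cite{Ex20,KKK21,EV24} and twisting in \cite{ES26}. Our subject is a small local change of width, from $d$ to $d+\eps f(x)$.

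For the Dirichlet strip and smooth $f$, Bulla, Gesztesy, Renger and Simon \cite{BGRS97} showed that the sign of $\int f$ decides whether there is a weakly bound state, and that the eigenvalue is analytic in $\eps$. In the critical case $\int f=0$, Exner and Vugalter \cite{EV97} found sufficient conditions for existence and for absence. Borisov, Exner, Gadyl'shin and Krej\v{c}i\v{r}\'{\i}k \cite{BEGK01} then computed the second-order term and obtained a criterion from it. General regular perturbations of a fixed waveguide operator are treated in \cite{Ga04,BZZ21}.

For soft waveguides, Exner, Kondej and Lotoreichik \cite[Thm.~1.1]{EKL24} settled the case $\int f\ne0$ for continuous $f$ and fixed depth, and found the leading term of the binding energy. In the critical case they gave a sufficient condition for binding, which becomes empty in the Dirichlet limit. They asked for a condition that survives this limit, and for a condition excluding bound states when $f$ is fixed and $d$ is large. They also noted that recovering the result of \cite{BGRS97} from theirs requires more information on the remainder. We know of no later progress on these points. Here we resolve all three, and we determine for every Lipschitz $f$ whether a weakly bound state exists.

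We work with quadratic forms. Following \cite{EV97}, we split off the lowest transverse mode and single out its amplitude at one point. Minimizing over the remaining variables gives a scalar equation. This equation can be estimated uniformly in the depth because the energy density of the transverse ground state stays bounded.

\subsection{Geometry of the waveguide and the Hamiltonian}

Fix $d>0$ and $\ell>2$. A \emph{profile} is a bounded measurable real function supported in $[1,\ell-1]$; up to translation, this covers every compact support. For a profile with $\|g\|_\infty<d$ and for $\alpha\in(0,\infty)$ put
\[
\Omega_g=\{(x,y)\in\R^2:0<y<d+g(x)\},\qquad \sfH_{\alpha,g}=-\Delta+\alpha(1-\chi_{\Omega_g}),
\]
with domain $H^2(\R^2)$. This is the operator of \cite{EKL24} plus the constant $\alpha$. For continuous $g$, let $\sfH_{\infty,g}$ be the Dirichlet Laplacian on $\Omega_g$.

Let $k^2$ be the lowest eigenvalue of the transverse operator of the straight guide, and let $v$ be its positive normalized eigenfunction. For $\alpha<\infty$ we have $0<k<\pi/d$, and we set
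\[
\kappa:=\sqrt{\alpha-k^2}=k\tan\frac{kd}2,\qquad \gamma:=\alpha v(d)^2=\frac{2k^2}{d+2/\kappa}.
\]
For $\alpha=\infty$ we have $k=\pi/d$, and we set $\gamma:=v'(d)^2=2\pi^2/d^3$. The perturbation is local, so the essential spectrum is $[k^2,\infty)$. We write $\lambda_1^\alpha(g)=\inf\sigma(\sfH_{\alpha,g})$, and $N_\alpha(g)$ for the number of eigenvalues below $k^2$, counted with multiplicity. We call $\delta\in\R$ a \emph{binding parameter} of $\sfH_{\alpha,g}$ if either
\[
\delta>0,\quad N_\alpha(g)=1,\quad \lambda^\alpha_1(g)=k^2-\delta^2,\qquad\text{or}\qquad \delta\le0,\quad N_\alpha(g)=0.
\]

\subsection{Main results}

For $p\ne0$ put $q=\sqrt{\kappa^2+p^2}$ and $\zeta=\sqrt{k^2-p^2}\,\cot\big(d\sqrt{k^2-p^2}\big)$. The latter is a real analytic function of $p\neq0$. Define
\[
w_\alpha(p)=\frac{\alpha(q+\zeta)}{2q(q+\zeta)-\alpha}-\kappa\quad(\alpha<\infty),\qquad w_\infty(p)=-\zeta .
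\]
We shall see that $w_\alpha(p)-\gamma p^{-2}$ is bounded for $\alpha<\infty$ and is $\OO(1+|p|)$ for $\alpha=\infty$. With the unitary Fourier transform, let
\[
Q_\alpha[f]=\int_\R\Big(w_\alpha(p)-\frac\gamma{p^2}\Big)|\hat f(p)|^2\dd p-\frac\gamma2\iint|x-x'|f(x)f(x')\dd x\dd x' .
\]
If $\int f=0$, this reduces to $Q_\alpha[f]=\int w_\alpha|\hat f|^2\dd p$. The first theorem needs no regularity of $f$.

\begin{theorem}\label{thm1}
Let $\alpha<\infty$ and let $f$ be a profile. For small $\eps>0$ the operator $\sfH_{\alpha,\eps f}$ has a binding parameter
\[
\delta=\frac\gamma2\Big(\eps\int f+\eps^2Q_\alpha[f]\Big)+\OO(\eps^3).
\]
In particular, the following hold for all small $\eps>0$.
\begin{enumerate}
\item[(i)] If $\int f>0$, then $N_\alpha(\eps f)=1$ and
\[
\lambda_1^\alpha(\eps f)=k^2-\frac{\gamma^2\eps^2}4\Big(\int f\Big)^2-\frac{\gamma^2\eps^3}2\,Q_\alpha[f]\int f+\OO(\eps^4).
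\]
\item[(ii)] If $\int f=0$ and $Q_\alpha[f]>0$, then $N_\alpha(\eps f)=1$ and
\[
\lambda_1^\alpha(\eps f)=k^2-\frac{\gamma^2\eps^4}4\,Q_\alpha[f]^2+\OO(\eps^5).
\]
\item[(iii)] If $\int f<0$, or if $\int f=0$ and $Q_\alpha[f]<0$, then $N_\alpha(\eps f)=0$.
\end{enumerate}
\end{theorem}

The second theorem covers all orders and all depths.

\begin{theorem}\label{thm2}
{\rm(i)} There are $\theta_0,C>0$, depending only on $d$ and $\ell$, with the following property. For each $\alpha\in(0,\infty]$ there are homogeneous polynomials $a^\alpha_n$ of degree $n$ on the space of Lipschitz profiles, with
\[
a_1^\alpha(g)=\int g,\qquad a_2^\alpha(g)=Q_\alpha[g],\qquad |a_n^\alpha(g)|\le C\theta_0^{-n}\|g'\|_\infty^n ,
\]
such that, whenever $\|g'\|_\infty<\theta_0$, the number $\delta(g)=\frac\gamma2\sum_{n\ge1}a_n^\alpha(g)$ is a binding parameter of $\sfH_{\alpha,g}$ and
\begin{equation}\label{remainder}
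\Big|\frac2\gamma\,\delta(g)-\int g-Q_\alpha[g]\Big|\le C\|g'\|_\infty\|g\|^2_{H^{1/2}} .
\end{equation}
Thus, for Lipschitz $f$, we have $N_\alpha(\eps f)=1$ for all small $\eps>0$ if the sequence $(a_n^\alpha(f))_{n\ge1}$ has a non-zero term and the first such term is positive. Otherwise $N_\alpha(\eps f)=0$ for all small $\eps>0$.

{\rm(ii)} If $f$ is a continuous profile, then $\sfH_{\alpha,\eps f}$ has a binding parameter $\frac\gamma2\big(\eps\int f+o(\eps)\big)$ as $\eps\to0$. If $f$ is H\"older continuous with exponent $\beta\in(\frac12,1]$, it has a binding parameter
\[
\frac\gamma2\Big(\eps\int f+\eps^2Q_\alpha[f]+\OO(\eps^{1+2\beta})\Big).
\]
The range of $\eps$ and both remainders are uniform in $\alpha\in(0,\infty]$.
\end{theorem}

For $\alpha=\infty$ and smooth $f$, analyticity and the second coefficient are due to \cite{BGRS97,BEGK01}. Since $\gamma$ is continuous at $\alpha=\infty$, Theorem~\ref{thm2} justifies the passage from the expansion of \cite{EKL24} to that of \cite{BGRS97}. It also shows that the remainder $\OO(\eps^3)$ in \cite[Thm.~1.1]{EKL24} is uniform in $\alpha$ when $\beta>\frac12$. This fails for $\beta=\frac12$; see Remark~\ref{rem:half}.

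The sign of $Q_\alpha$ can often be found without computing a Fourier transform. Norms without a subscript are $L^2$ norms or operator norms.

\begin{theorem}\label{thm3}
The function $w_\alpha$ has exactly one positive zero $p_\alpha$. For $\alpha<\infty$,
\begin{equation}\label{pbounds}
\sqrt{\gamma/\kappa}<p_\alpha<p_\infty=\frac{\sqrt3\,\pi}{2d},
\end{equation}
and $p_\alpha\to p_\infty$ as $\alpha\to\infty$. Let $f\ne0$ be a profile with $\int f=0$, Lipschitz if $\alpha=\infty$, and put $\tilde f(x)=\int_{-\infty}^xf$.
\begin{enumerate}
\item[(i)] If $f\in H^1(\R)$ and $\|f'\|\le p_\alpha\|f\|$, then $Q_\alpha[f]>0$, so $N_\alpha(\eps f)=1$ for small $\eps>0$.
\item[(ii)] If $\|f\|\ge p_\alpha\|\tilde f\|$, then $Q_\alpha[f]<0$, so $N_\alpha(\eps f)=0$ for small $\eps>0$. This is the case for every $\alpha$ if $f$ is supported in an interval of length $2d/\sqrt3$.
\end{enumerate}
The constant $p_\alpha$ cannot be increased in {\rm(i)} or decreased in {\rm(ii)}.
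\end{theorem}

The condition of \cite{EKL24} is $\|f'\|<\sqrt{\gamma/\kappa}\,\|f\|$. Parts (i) and (ii) answer the two questions asked there. They also improve the Dirichlet conditions of \cite{EV97}, where the constant is about $1.6/d$ in place of $p_\infty\approx2.72/d$, and the length is $\sqrt3\,d/2$.

The last theorem shows that the criterion in Theorem~\ref{thm2}\,(i) cannot be truncated, and that its dichotomy is false for general continuous profiles.

\begin{theorem}\label{thm4}
{\rm(i)} For every $\alpha\in(0,\infty]$, every $n\ge1$ and either sign, there is $f\in C_0^\infty(\R)$ such that $a_j^\alpha(f)=0$ for $j<n$ and $\pm a_n^\alpha(f)>0$. In particular, binding energies of every order $\eps^{2n}$ occur.

{\rm(ii)} For every $\alpha<\infty$ there is a continuous compactly supported $f$ such that $N_\alpha(\eps f)$ takes each of the values $0$ and $1$ for arbitrarily small $\eps>0$.
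\end{theorem}

\section{Preliminaries}

Functions are real unless stated otherwise. Forms are extended bilinearly to complex functions.

\subsection{The transverse operator}

Put $Y=\R$ and $V=\alpha(1-\chi_{(0,d)})$ if $\alpha<\infty$, and put $Y=(0,d)$ and $V=0$ if $\alpha=\infty$. Let
\[
W=V+k^2,\qquad \fe[\psi]=\int_Y\big(\psi'^2+(V-k^2)\psi^2\big)\dd y,\quad\psi\in H^1_0(Y).
\]
The function $v$ is a cosine in $(0,d)$ and a decaying exponential outside. This gives
\begin{equation}\label{density}
v'^2-(V-k^2)v^2=\gamma\chi_{(0,d)},\qquad v'^2+Wv^2\le2\gamma,\qquad \gamma\le\frac{2k^2}d\le\frac{2\pi^2}{d^3}.
\end{equation}

\begin{lemma}\label{lem:gap}
There is $C=C(d)$ such that, for all $\alpha\in(0,\infty]$ and all $\psi\in H_0^1(Y)$ orthogonal to $v$,
\[
\|\psi'\|^2+\int_{Y\cap(0,2d)}W\psi^2\dd y+\gamma\|\psi\|^2\le C\fe[\psi].
\]
\end{lemma}

\begin{proof}
The distance from $k^2$ to the rest of the transverse spectrum is positive, is continuous in $\alpha$, and tends to $3\pi^2/d^2$ as $\alpha\to\infty$. For $\alpha\ge\pi^2/d^2$ we therefore have $\|\psi\|^2\le C\fe[\psi]$, and the claim follows.

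For $\alpha<\pi^2/d^2$ the well has only one eigenvalue, so $\kappa^2\|\psi\|^2\le\fe[\psi]$. From $k^2d/2\le\kappa\le\pi/d$ we get $\alpha\le C\kappa$ and $\gamma\le k^2\kappa\le C\kappa^2$. It remains to combine $W\le2\alpha$ with
\[
\|\psi'\|^2\le\fe[\psi]+\alpha\int_0^d\psi^2,\qquad
\alpha\int_0^{2d}\psi^2\le2d\alpha\|\psi\|\|\psi'\|\le\tfrac12\|\psi'\|^2+2d^2\alpha^2\|\psi\|^2 .\qedhere
\]
\end{proof}

\subsection{The quadratic forms}

Let $I=(0,\ell)$ and $\Pi=I\times(Y\cap(0,2d))$. Let $\HH$ be the space of functions
\[
u(x,y)=\phi(x)v(y)+\eta(x,y),
\]
where $\phi\in H^1(I)$ is extended continuously by constants, and $\eta\in H_0^1(\R\times Y)$ satisfies $\eta(x,\cdot)\perp v$ for almost every $x$. Put
\[
\fa[u]=\int_\R\big(\|u_x(x,\cdot)\|^2+\fe[u(x,\cdot)]\big)\dd x=\|\phi'\|^2+\fa[\eta],\qquad
\|u\|_\Pi^2=\int_\Pi\big(|\nabla u|^2+W|u|^2\big).
\]
Lemma~\ref{lem:gap} and \eqref{density} give, with $C=C(d,\ell)$,
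\begin{equation}\label{local}
\|u\|_\Pi^2\le C\big(\gamma\phi(0)^2+\fa[u]\big),\qquad\gamma\|\eta\|^2\le C\fa[u].
\end{equation}
The subspace $\HH_0=\{u\in\HH:\phi(0)=0\}$ is a Hilbert space with scalar product $\fa$. We write $\|\cdot\|_*$ for the dual norm. Note that $\HH=\R v+\HH_0$ and $\fa[v,\cdot]=0$.

We describe the deformation by a form $\fb$ in two settings.

\smallskip\noindent\emph{Setting (B).} Here $\alpha<\infty$, $g$ is a bounded profile, and $\theta=\omega=\|g\|_\infty$. Constants may depend on $\alpha,d,\ell$. We put
\[
\fb[u]=-\alpha\int_I\int_d^{d+g(x)}u^2\dd y\dd x .
\]

\noindent\emph{Setting (L).} Here $\alpha\in(0,\infty]$, $g$ is Lipschitz, $\theta=\|g'\|_\infty$ and $\omega=\|g\|_{H^{1/2}}\le C\theta$. Constants depend only on $d,\ell$. Fix $\xi\in C_0^\infty(\R)$ with integral one, and $\chi\in C_0^\infty(I\times(0,2d))$ equal to one on $[1,\ell-1]\times\{d\}$. The standard smoothing extension
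\[
E(x,y)=\chi(x,y)\int_\R\xi(s)\,g\big(x+s(y-d)\big)\dd s
\]
satisfies $E(\cdot,d)=g$ and $\|\nabla E\|_\infty\le C\theta$. Plancherel's theorem in $x$ gives $\|\nabla E\|\le C\omega$. For small $\theta$, the map $\Phi(x,y)=(x,y+E(x,y))$ is bi-Lipschitz and takes $\Omega_0$ onto $\Omega_g$. Composition with $\Phi$ turns the form of $\sfH_{\alpha,g}-k^2+\delta^2$ into the form of $\sfH_{\alpha,0}-k^2+\delta^2$ plus
\[
\fb[u]=\int_\Pi\Big(E_yu_x^2-2E_xu_xu_y+\frac{E_x^2-E_y}{1+E_y}\,u_y^2+E_y(V-k^2+\delta^2)u^2\Big).
\]

In both settings we define on $\HH$
\[
\fq_{g,\delta}=\fa+\fm_\delta+\fb,\qquad
\fm_\delta[u]=\delta\big(\phi(0)^2+\phi(\ell)^2\big)+\delta^2\Big(\int_I\phi^2+\int_{\R\times Y}\eta^2\Big).
\]

\begin{lemma}\label{lem:var}
For $\delta>0$, we have $\lambda^\alpha_1(g)<k^2-\delta^2$ if and only if $\fq_{g,\delta}$ takes a negative value on $\HH$. If $\fq_{g,0}\ge0$ on $\HH_0$, then $N_\alpha(g)\le1$.
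\end{lemma}

\begin{proof}
Write a function in the form domain, composed with $\Phi$ in setting (L), as $\phi v+\eta$ with $\phi\in H^1(\R)$. The form of $\sfH_{\alpha,g}-k^2+\delta^2$ equals
\[
\int_\R(\phi'^2+\delta^2\phi^2)+\fa[\eta]+\delta^2\|\eta\|^2+\fb[\phi v+\eta].
\]
Given $\phi|_I$, the minimum of the integral over $\R\setminus I$ is $\delta(\phi(0)^2+\phi(\ell)^2)$. This proves the first claim. Under the second hypothesis, the displayed form with $\delta=0$ is non-negative on the subspace $\phi(0)=0$, which has codimension one.
\end{proof}

\subsection{Reduction to a scalar equation}

Let $\theta\le\theta_0$ and $|\delta|\le\delta_0\gamma$, where $\theta_0,\delta_0$ are small constants. We allow complex $\delta$, and in setting (L) also complex $g$. Then
\begin{equation}\label{bbounds}
|\fb[u,\tilde u]|\le C\theta\|u\|_\Pi\|\tilde u\|_\Pi,\qquad
|\fb[v,u]|\le C\sqrt\gamma\,\omega\|u\|_\Pi,\qquad |\fb[v]|\le C\gamma\omega .
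\end{equation}
In setting (B) this follows from the trace inequality on horizontal lines. In setting (L) it follows from the Schwarz inequality and \eqref{density}, since $|\delta|\le Ck^2\le CW$.

Define an operator $\mathsf B$ on $\HH_0$ and a vector $b\in\HH_0$ by
\[
\fa[\mathsf Bu,\tilde u]=(\fm_\delta+\fb)[u,\tilde u],\qquad\fa[b,u]=(\fm_\delta+\fb)[v,u],\qquad u,\tilde u\in\HH_0 .
\]
By \eqref{local} and \eqref{bbounds}, we have $\|\mathsf B\|\le C(\theta+|\delta|)\le\frac12$ and $\|b\|_{\HH_0}\le C(\sqrt\gamma\,\omega+|\delta|)$. Put
\begin{equation}\label{F}
F(g,\delta)=2\delta+\ell\delta^2+\fb[v]-\fa\big[b,(1+\mathsf B)^{-1}b\big].
\end{equation}
This function is holomorphic in $\delta$, and jointly in $(g,\delta)$ in setting (L). For real arguments, completing the square gives
\begin{equation}\label{Fmin}
F(g,\delta)=\min\{\fq_{g,\delta}[u]:u\in v+\HH_0\}.
\end{equation}
The map $\Phi$ is the identity for $x\notin I$, so composition with it preserves the constraint in \eqref{Fmin}. Hence the two settings give the same $F$ when both apply. For the same reason, $F$ is unchanged if $E$ is replaced by another Lipschitz extension of $g$ with small gradient and compact support in $I\times(0,2d)$.

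\begin{proposition}\label{prop:root}
For suitable $\delta_0$ and $\theta_0$, the function $F(g,\cdot)$ has exactly one zero $\delta(g)$ in the disc $|\delta|\le\delta_0\gamma$. It is simple, and $|\delta(g)|\le C\gamma\omega$. For real $g$ it is a binding parameter of $\sfH_{\alpha,g}$, and $F(g,0)$ has the sign of $-\delta(g)$. Moreover, for real $g$ and $\delta$,
\begin{equation}\label{Fexp}
F(g,\delta)=2\delta+\fb[v]-\|\fb[v,\cdot]\|_*^2-2\delta\,\fb[v,xv]+\OO(\mathcal R),\qquad
\mathcal R:=(\theta+|\delta|)(\gamma\omega^2+\delta^2).
\end{equation}
Here $xv$ is the element of $\HH_0$ with $\eta=0$ and $\phi(x)=x$ on $I$.
\end{proposition}

\begin{proof}
We have $|F(g,\delta)-2\delta|\le C(\gamma\omega+|\delta|^2)$. Choose first $\delta_0$ and then $\theta_0$ so that the right-hand side is at most $|\delta|$ on the circle $|\delta|=\delta_0\gamma$. Rouch\'e's theorem gives a unique zero, which is simple, and the same inequality gives its bound.

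For real $g$ the zero is real by uniqueness, and for real $\delta$ the number $F(g,\delta)$ has the sign of $\delta-\delta(g)$. Since $\fq_{g,\delta}\ge\frac12\fa$ on $\HH_0$, Lemma~\ref{lem:var} gives $N_\alpha(g)\le1$. Together with \eqref{Fmin}, it also shows for $0<\delta\le\delta_0\gamma$ that $\lambda_1^\alpha(g)<k^2-\delta^2$ if and only if $\delta<\delta(g)$. So $\delta(g)$ is a binding parameter.

Finally, $\fm_\delta[v,u]=\delta\,\fa[xv,u]+\delta^2\int_I\phi$ on $\HH_0$, and $\fa[xv]=\ell$. Hence
\[
\fa[b]=\|\fb[v,\cdot]\|_*^2+2\delta\,\fb[v,xv]+\ell\delta^2+\OO(\mathcal R).
\]
Replacing $(1+\mathsf B)^{-1}$ by $1$ in \eqref{F} produces another error $\OO(\mathcal R)$. This gives \eqref{Fexp}.
\end{proof}

\subsection{The Green operator at the threshold}

Let $\alpha<\infty$. For $|s|\le d$ let $\Gamma_s:\HH_0\to L^2(I)$ be the trace on the line $y=d+s$, and put $\sfG(s,s')=\Gamma_s\Gamma_{s'}^*$. Let $\sfG_0(s)$ be the Fourier multiplier $e^{-q|s|}/(2q)$, compressed to $L^2(I)$. It is Lipschitz in $s$ in the operator norm.

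\begin{lemma}\label{lem:green}
The function $\sfG(s,s')-\sfG_0(s-s')$ is of class $C^{1,1}$ in the operator norm. In particular, $\sfG$ is Lipschitz. Moreover,
\begin{equation}\label{G00}
\alpha\,(g,\sfG(0,0)g)=\int_\R\Big(w_\alpha(p)+\kappa-\frac\gamma{p^2}\Big)|\hat g|^2\dd p+\gamma\iint\min(x,x')g(x)g(x')\dd x\dd x'.
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be the projection onto $v$ in $L^2(\R)$. Let $R$ be the inverse of $-\partial_y^2+q^2-\alpha\chi_{(0,d)}$ on $v^\perp$, extended by zero, and let $r_p(y,y')$ be its kernel. The splitting $u=\phi v+\eta$ is orthogonal in $\HH_0$. Therefore $\sfG(s,s')$ is the sum of the operator with kernel $v(d+s)v(d+s')\min(x,x')$ and the compressed multiplier $r_p(d+s,d+s')$. The first summand is $C^{1,1}$ because $v$ is.

By Lemma~\ref{lem:gap}, $\fe$ dominates the squared $L^2$ and $L^\infty$ norms on $v^\perp$. So $\|R\|$ and $\sup|r_p|$ are bounded uniformly in $p$. Let $R_0=(-\partial_y^2+q^2)^{-1}$, whose kernel is $r^0_p=e^{-q|y-y'|}/(2q)$, and let $S=\alpha\chi_{(0,d)}R-P$. Then
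\[
R=R_0+R_0S=(1+S^*)R_0 .
\]
Since $\|\partial_{y'}r^0_p(\cdot,y')\|^2=1/(4q)$ and $q\ge\kappa$, the kernel of $S$ satisfies $|S(y,y')|+\|\partial_{y'}S(\cdot,y')\|\le C$. By the Schwarz inequality, the kernel $r_p-r_p^0$ of $R_0S$, its first derivatives and its mixed second derivative are bounded uniformly in $p$. So is $\partial_y^2(r_p-r_p^0)$, because it is the kernel of $q^2R_0S-S$ and $\int q^2r_p^0\dd y'=1$. Symmetry gives the bound for $\partial_{y'}^2$. This proves the first claim.

For $p\ne0$, the solutions of $-\psi''+(q^2-\alpha\chi_{(0,d)})\psi=0$ that decay at $+\infty$ and at $-\infty$ have logarithmic derivatives $-q$ and $q-\alpha/(q+\zeta)$ at $y=d$. The full Green function at $(d,d)$ is therefore
\begin{equation}\label{diag}
\frac{v(d)^2}{p^2}+r_p(d,d)=\Big(2q-\frac\alpha{q+\zeta}\Big)^{-1}=\frac{w_\alpha(p)+\kappa}\alpha ,
\end{equation}
and \eqref{G00} follows.
\end{proof}

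\section{Proof of Theorem~\ref{thm1}}

We use setting (B). Put $\sigma^g_s=\chi_{\{0<s<g\}}-\chi_{\{g<s<0\}}$, a function of $x$. It vanishes for $|s|>\theta$, and $\int\sigma_s^g\dd s=g$. Since $v\in C^{1,1}$ and $v'(d)=-\kappa v(d)$,
\[
\fb[v]=-\gamma\int g+\kappa\gamma\|g\|^2+\OO(\theta^3),\qquad\fb[v,xv]=-\gamma\int xg+\OO(\theta^2).
\]
Since $\sfG$ is Lipschitz,
\[
\|\fb[v,\cdot]\|_*^2=\alpha^2\iint v(d+s)v(d+s')\big(\sigma^g_s,\sfG(s,s')\sigma^g_{s'}\big)\dd s\dd s'
=\alpha\gamma\,(g,\sfG(0,0)g)+\OO(\theta^3).
\]
Inserting these expressions and \eqref{G00} into \eqref{Fexp}, we get
\begin{equation}\label{F2}
F(g,\delta)=2\delta-\gamma\int g+2\delta\gamma\int xg+t_2(g)+\OO(\mathcal R),
\end{equation}
where
\begin{equation}\label{t2}
t_2(g)=-\gamma\int\Big(w_\alpha-\frac\gamma{p^2}\Big)|\hat g|^2\dd p-\gamma^2\iint\min(x,x')g(x)g(x')\dd x\dd x' .
\end{equation}
As $2\min(x,x')=x+x'-|x-x'|$, we have $t_2(g)=-\gamma Q_\alpha[g]-\gamma^2\int g\int xg$. At $\delta=\delta(g)$, Proposition~\ref{prop:root} gives $\mathcal R\le C\gamma\theta\omega^2$. Hence
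\[
\Big(2\delta(g)-\gamma\int g\Big)\Big(1+\gamma\int xg\Big)=\gamma Q_\alpha[g]+\OO(\gamma\theta\omega^2).
\]
Since $|Q_\alpha[g]|\le C\omega^2$, we conclude that
\begin{equation}\label{root}
\frac2\gamma\,\delta(g)=\int g+Q_\alpha[g]+\OO(\theta\omega^2).
\end{equation}
Taking $g=\eps f$ proves the theorem.\qed

\section{Proof of Theorem~\ref{thm2}}

We use setting (L), so no constant depends on $\alpha$.

\smallskip\noindent\emph{Step 1.} The zero $\delta(g)$ is simple, so it is holomorphic on the ball $\|g'\|_\infty<\theta_0$ of complex Lipschitz profiles. It is bounded there by $\delta_0\gamma$. Let $a_n^\alpha$ be the terms of the Taylor series of $2\delta(g)/\gamma$. Cauchy's inequality gives the stated bound on them. They do not depend on the choice of $I$, because on the open set $\int g>0$ they are determined by the eigenvalue.

\smallskip\noindent\emph{Step 2.} Put
\[
A[g]=\int_\Pi v'^2|\nabla E|^2,\qquad
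\Lambda_g(u)=\int_\Pi\big(-v'\,\nabla E\cdot\nabla u+(V-k^2)E_y\,vu\big).
\]
By \eqref{density} and \eqref{local},
\[
A[g]+\|\Lambda_g\|_*^2\le C\gamma\omega^2,\qquad\Lambda_g(v)=-\gamma\int g,\qquad\Lambda_g(xv)=-\gamma\int xg .
\]
The coefficient of $u_y^2$ in $\fb$ equals $|\nabla E|^2/(1+E_y)-E_y$. Using \eqref{density} and $|\delta|\le CW$, we obtain
\begin{equation}\label{bL}
\begin{gathered}
\fb[v]=-\gamma\int g+A[g]+\OO\big(\gamma\theta\omega^2+\theta|\delta|^2\big),\\
|\fb[v,u]-\Lambda_g(u)|\le C\sqrt\gamma\,\omega(\theta+|\delta|)\|u\|_\Pi .
\end{gathered}
\end{equation}
Thus \eqref{Fexp} gives \eqref{F2}, now with
\begin{equation}\label{t2L}
t_2(g)=A[g]-\|\Lambda_g\|_*^2 .
\end{equation}

\smallskip\noindent\emph{Step 3.} We check that \eqref{t2L} agrees with \eqref{t2}. For $\alpha<\infty$, both are the coefficient of $\eps^2$ in $F(\eps g,0)$.

Let $\alpha=\infty$, and extend $\fa$ and $\fe$ by the same formulas to functions that do not vanish at $y=d$. Integration by parts gives $\fa[Ev']=A[g]$ and $\fa[Ev',u]=-\Lambda_g(u)$ for $u\in\HH_0$. So \eqref{t2L} is the minimum of $\fa$ on $Ev'+\HH_0$. The elements of this set are $\phi v+\eta$ with $\phi(0)=0$, $\eta(x,\cdot)\perp v$, $\eta(\cdot,0)=0$ and $\eta(\cdot,d)=v'(d)g$. Since $\fe[\eta(x,\cdot),v]=\gamma g(x)$,
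\[
\fa[\phi v+\eta]=\|\phi'\|^2+2\gamma\int g\phi+\fa[\eta].
\]
The minimum in $\phi$ is the last term of \eqref{t2}. The minimum in $\eta$ is $\int n(p)|\hat g|^2\dd p$, where
\[
n(p)=\min\big\{\fe[\psi]+p^2\|\psi\|^2:\ \psi\perp v,\ \psi(0)=0,\ \psi(d)=v'(d)\big\}.
\]
Adding $tv$ to such a $\psi$ adds $2t\gamma+p^2t^2$ to the functional. The minimum without the orthogonality constraint is thus $n(p)-\gamma^2/p^2$. It is attained at a multiple of $\sin(y\sqrt{k^2-p^2})$ and equals $\psi(d)\psi'(d)=\gamma\zeta$. Hence $n(p)=-\gamma(w_\infty(p)-\gamma/p^2)$, as required.

For every $\alpha$ it now follows that
\begin{equation}\label{Qbound}
|Q_\alpha[g]|\le C\|g\|^2_{H^{1/2}} .
\end{equation}
The derivation of \eqref{root} applies unchanged, after decreasing $\theta_0$ if necessary, and gives \eqref{remainder}. This identifies $a_1^\alpha$ and $a_2^\alpha$ and proves (i).

\smallskip\noindent\emph{Step 4.} After a translation and an increase of $\ell$, we may assume that $f$ has compact support in $(1,\ell-1)$. Let $f_-\le f\le f_+$ with Lipschitz profiles $f_\pm$, and let $\eps\|f_\pm'\|_\infty<\theta_0$. By the min-max principle, $\lambda_1^\alpha(g)$ is non-increasing and $N_\alpha(g)$ is non-decreasing in $g$. Hence $\sfH_{\alpha,\eps f}$ has a binding parameter between $\delta(\eps f_-)$ and $\delta(\eps f_+)$. For continuous $f$ we can make $\int(f_+-f_-)$ arbitrarily small, which proves the first claim of (ii).

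If $f$ is $\beta$-H\"older, let $f_\tau$ be its mollification at scale $\tau=\eps^2$. Put $f_\pm=f_\tau\pm C\tau^\beta\chi_0$, where $\chi_0\ge0$ is a smooth profile equal to one near the support of $f$. Then
\[
\int f_\pm=\int f+\OO(\tau^\beta),\qquad\|f_\pm'\|_\infty=\OO(\tau^{\beta-1}),\qquad\|f_\pm-f\|_{H^{1/2}}=\OO(\tau^{\beta-1/2}).
\]
The last bound holds because the increments of $f_\tau-f$ over a distance $h$ are $\OO(\min(h,\tau)^\beta)$. Inequality \eqref{Qbound} extends by approximation to $\beta$-H\"older profiles, so $Q_\alpha[f_\pm]=Q_\alpha[f]+\OO(\eps^{2\beta-1})$. Also $\eps\|f'_\pm\|_\infty=\OO(\eps^{2\beta-1})$ tends to zero. We apply \eqref{remainder} to $\eps f_\pm$; all the resulting errors are $\OO(\eps^{1+2\beta})$.\qed

\section{Proof of Theorem~\ref{thm3}}

\noindent\emph{Step 1.} For $\alpha<\infty$, formula \eqref{diag} and the spectral theorem give
\begin{equation}\label{stieltjes}
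w_\alpha(p)=-\kappa+\frac\gamma{p^2}+\int\frac{\mathrm d\nu(\lambda)}{\lambda+p^2}.
\end{equation}
Here $\nu\ne0$ is a positive measure, and on its support $\lambda$ is at least the transverse spectral gap. The partial fraction expansion of the cotangent gives
\[
w_\infty(p)=-\frac1d+\frac2d\sum_{n\ge1}\Big(\frac{n^2k^2}{(n^2-1)k^2+p^2}-1\Big).
\]
In both cases $t\mapsto w_\alpha(\sqrt t)$ is strictly decreasing and strictly convex on $(0,\infty)$, and $t\mapsto tw_\alpha(\sqrt t)$ is strictly concave. The function $w_\alpha$ is positive near $0$ and negative near $\infty$, so it has a unique positive zero. For $\alpha=\infty$ this zero solves $d\sqrt{k^2-p^2}=\pi/2$. The lower bound in \eqref{pbounds} follows from \eqref{stieltjes}. Since $\alpha=q^2+k^2-p^2$, for fixed $p\ne0$ and $\alpha\to\infty$ we have
\[
w_\alpha(p)=q-\kappa-\zeta+\OO(1/q)\to w_\infty(p).
\]
Hence $p_\alpha\to p_\infty$.

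\smallskip\noindent\emph{Step 2.} We show that $w_\alpha(p_\infty)<0$ for $\alpha<\infty$. By scaling we may take $d=1$, so that $p^2=3\pi^2/4$. Put $\mu=k^2/\kappa=k\cot(k/2)\in(0,2)$ and $z=\pi^2-k^2\in(0,\pi^2)$. The function $\Xi(t)=\sqrt t\cot\sqrt t$ is concave on $(-\infty,\pi^2)$, and
\[
\Xi(\pi^2/4)=0,\qquad\Xi'(\pi^2/4)=-\tfrac12,\qquad\Xi(-3\pi^2/4)>\sqrt3\,\pi/2>\pi^2/4 .
\]
Comparison with a chord and with a tangent yields
\[
\zeta=\Xi(\pi^2/4-z)\ge z/4\ge2\,\Xi(\pi^2/4-z/4)=\mu .
\]
The quantity \eqref{diag} is positive and $\alpha/\kappa=\kappa+\mu$. So $w_\alpha(p)<0$ is equivalent to $(q+\zeta)(2q-\kappa-\mu)>\alpha$. We have $2q-\kappa-\mu\ge p-2>0$ and $2q\kappa\le q^2+\kappa^2$, and therefore
\begin{align*}
(q+\zeta)(2q-\kappa-\mu)-\alpha&\ge2q^2-q\kappa-\kappa^2+\mu(q-\kappa)-\mu^2-k^2\\
&\ge\frac32p^2-\frac{k^2}{\sin^2(k/2)}\ge\frac98\pi^2-\pi^2>0 .
\end{align*}

\smallskip\noindent\emph{Step 3.} We have $Q_\alpha[f]=\int w_\alpha|\hat f|^2\dd p$. Apply Jensen's inequality in the variable $t=p^2$, first with the measure $|\hat f|^2\dd p$ (when $f\in H^1$) and then with $p^{-2}|\hat f|^2\dd p$. Neither has atoms, so
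\[
Q_\alpha[f]>\|f\|^2\,w_\alpha\Big(\frac{\|f'\|}{\|f\|}\Big),\qquad
Q_\alpha[f]<\|f\|^2\,w_\alpha\Big(\frac{\|f\|}{\|\tilde f\|}\Big).
\]
With Theorems~\ref{thm1} and~\ref{thm2}, this proves the two implications. If $f$ is supported in an interval of length $2d/\sqrt3$, then so is $\tilde f$, and Poincar\'e's inequality gives $\|f\|\ge p_\infty\|\tilde f\|\ge p_\alpha\|\tilde f\|$.

For optimality take $\tilde f(x)=\xi(x/n)\cos px$. Both quotients tend to $p$ as $n\to\infty$. For $p$ slightly above $p_\alpha$ and large $n$, part (ii) applies, so (i) fails with any larger constant. Taking $p$ slightly below $p_\alpha$ shows likewise that (ii) fails with any smaller constant.\qed

\begin{remark}\label{rem:half}
Put $\tilde w_\alpha=w_\alpha-\gamma p^{-2}$. For $\alpha\ge1$ the gap is bounded below, so \eqref{stieltjes} gives
\[
\tilde w_\alpha(p)\le\tilde w_\alpha(0)\le\tilde w_\alpha(1)+C\big(\tilde w_\alpha(1)-\tilde w_\alpha(2)\big)\le C'.
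\]
Moreover, $\tilde w_\alpha\to\tilde w_\infty$ for $p\ne0$, and $\tilde w_\infty(p)\sim-|p|$ at infinity. By Fatou's lemma, $Q_\alpha[f]\to-\infty$ as $\alpha\to\infty$ whenever $f\notin H^{1/2}$. There are $\frac12$-H\"older profiles with $\int f>0$ outside $H^{1/2}$, for example suitably cut off Weierstrass functions. By Theorem~\ref{thm1}\,(i), the remainder in \cite[Thm.~1.1]{EKL24} is not uniform in $\alpha$ for them.
\end{remark}

\section{Proof of Theorem~\ref{thm4}}

Fix $\alpha$ and put $T(g)=F(g,0)$. For Lipschitz $f$ write $T(\eps f)=\sum_{n\ge1}t_n(f)\eps^n$. Each $t_n$ is a homogeneous polynomial of degree $n$, and $t_1(f)=-\gamma\int f$. Since $\partial_\delta F(0,0)=2$, we have $T(\eps f)=-(2+\OO(\eps))\delta(\eps f)$. So the sequences $t_n(f)$ and $a_n^\alpha(f)$ have their first non-zero terms at the same index, with opposite signs.

\subsection{Proof of (i)}

The case $n=1$ is clear. Let $n\ge2$, and let $\rho$ range over the polynomials of degree at most $n-2$. We reproduce a one-dimensional model by a narrowing and a widening far apart, with repulsive ripples between them.

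\smallskip\noindent\emph{Step 1.} For small $\eps$ let
\[
S(\eps,\rho)=\min\Big\{\int_0^1c'^2+\eps\big(1-c(1)^2\big)+\eps^2\int_0^1(1+\rho)^2c^2:\ c\in H^1(0,1),\ c(0)=1\Big\}.
\]
This is analytic in $(\eps,\rho)$, by the analogue of \eqref{F}. For $\rho=0$ the functional has the classical factorized form $\int_0^1(c'-\eps c)^2$. Thus $S(\eps,0)=0$, the minimizer is $e^{\eps x}$, and the differential of $S$ in $\rho$ at $0$ is $\rho\mapsto2\eps^2\int_0^1\rho e^{2\eps x}\dd x$. Consider the map that sends $\rho$ to the coefficients of $\eps^2,\dots,\eps^n$ in $S$. It vanishes at $0$. Its differential there is invertible, because the moments of orders $0,\dots,n-2$ determine $\rho$.

Define $S_m$ in the same way, with the last integral replaced by the Riemann sum
\[
\sum_{j=1}^{m-1}s_j^2\,c(j/m)^2,\qquad s_j=m^{-1/2}\big(1+\rho(j/m)\big).
\]
These sums converge in the norm of forms on $H^1(0,1)$. Hence the Taylor coefficients of $S_m$ tend to those of $S$ as $m\to\infty$.

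\smallskip\noindent\emph{Step 2.} Choose smooth profiles $g_1,g_2$ with $\gamma\int g_1=1$, $\int g_2=0$ and $t_2(g_2)=-\gamma Q_\alpha[g_2]=1$. Theorem~\ref{thm3}\,(ii) provides $g_2$. For $M>m\ell$ put $x_j=jM/m$ and
\[
f_\rho=M^{-1}\big(g_1(\cdot-M)-g_1\big)+M^{-1/2}\sum_{j=1}^{m-1}s_j\,g_2(\cdot-x_j).
\]
We define $T$ using the interval $(0,M+\ell)$ and the corresponding sum of translates of the extensions of $g_1$ and $g_2$. We claim that, for fixed $m$ and $\rho$, the Taylor coefficients of $MT(\eps f_\rho)$ tend to those of $S_m(\eps,\rho)$ as $M\to\infty$.

For $u\in\HH_0$ put $e_j(u)=M^{-1/2}\phi(x_j)$, $c_j=1+e_j(u)$ and $u_j=u-\phi(x_j)v$. Then $M^{1/2}v+u=M^{1/2}c_jv+u_j$ and $\|e_j\|_*\le1$. On the translated box $\Pi_j=\Pi+(x_j,0)$, inequality \eqref{local} gives $\|u_j\|_{\Pi_j}\le C\|u\|_{\HH_0}$ with $C$ independent of $M$. Let $\Lambda_j$ be the translate of $\Lambda_{g_2}$ to $\Pi_j$; it annihilates $v$. Applying \eqref{bbounds} and \eqref{bL} on each box, we get, uniformly for complex $|\eps|\le1$,
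\begin{multline}\label{many}
M\fq_{\eps f_\rho,0}[v+M^{-1/2}u]=\fa[u]+\eps(1-c_m^2)\\
+\sum_{j=1}^{m-1}\Big(\eps^2s_j^2A[g_2]c_j^2+2\eps s_jc_j\Lambda_j(u)\Big)+\OO(M^{-1/2})\big(1+\|u\|^2_{\HH_0}\big).
\end{multline}
For large $M$, and for $\eps$ in a disc independent of $M$, the part quadratic in $u$ differs from $\fa$ by a form of norm at most $\frac12$. By \eqref{F}, $MT(\eps f_\rho)$ is holomorphic and uniformly bounded in this disc. For real $\eps$ it is within $\OO(M^{-1/2})$ of the minimum of the explicit part of \eqref{many}. That minimum is a continuous function of the Gram matrix of the functionals $e_j,\Lambda_j$, for which
\[
(e_i,e_j)_*=\frac{\min(i,j)}m,\quad(e_i,\Lambda_j)_*\to0,\quad\|\Lambda_j\|_*^2=A[g_2]-1,\quad(\Lambda_i,\Lambda_j)_*\to0\ \ (i\ne j).
\]
The first two relations hold because $e_i$ is represented by $M^{-1/2}\min(x,x_i)v$. In the vector representing $\Lambda_j$, the derivative $\phi'$ is the translate by $x_j$ of a fixed function supported in $[0,\ell]$, and $\eta$ is the translate of a fixed function. With \eqref{t2L} this gives the third relation. It also gives the fourth, since distant translates tend weakly to zero.

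For the limiting Gram matrix, minimizing in the direction of $\Lambda_j$ contributes $-\eps^2s_j^2c_j^2(A[g_2]-1)$. What remains is the problem defining $S_m$. Vitali's theorem proves the claim.

\smallskip\noindent\emph{Step 3.} All the coefficients of order at most $n$ are polynomials in $\rho$ of degree at most $n$. Their pointwise convergence therefore implies local $C^1$ convergence. Take $m$ large and then $M$ large. By the inverse function theorem, the map $\rho\mapsto(t_2,\dots,t_n)(f_\rho)$ takes every value near $0$, at a point where its differential is invertible. Since $t_1(f_\rho)=0$, the values $(0,\dots,0,\mp\tau)$ with small $\tau>0$ prove (i).\qed

\smallskip
At the profiles just constructed, the differentials of $t_1,\dots,t_n$ are linearly independent, because $t_1$ is a non-zero linear functional that vanishes on the family $f_\rho$.

\subsection{Proof of (ii)}

Let $\alpha<\infty$. Let $\mathcal M$ be the set of Lipschitz profiles at which $t_1=\dots=t_4=0$, $t_5\ne0$, and the differentials of $t_1,\dots,t_4$ are independent. By the preceding construction with $n=5$, we can fix $\ell$ so that $\mathcal M\ne\emptyset$. We now take $T$ in setting (B). By \eqref{F} and the trace inequality, it is continuous in the supremum norm near $0$.

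\smallskip\noindent\emph{Step 1.} Let $K_0,K_1$ be the Macdonald functions, and put
\[
\mathcal N(x)=\frac{\kappa K_1(\kappa|x|)}{2\pi|x|},\qquad D(f)=\frac{\alpha\gamma}{24}\iint\mathcal N(x-x')\big(f(x)-f(x')\big)^4\dd x\dd x' .
\]
We show that $t_1,t_2,t_3$ and $t_4+D$ are continuous on Lipschitz profiles in the supremum norm. They are homogeneous polynomials, so by polarization it suffices to bound them for $\|f\|_\infty\le1$.

Call a function of small $\eps>0$ \emph{tame} if it is a cubic polynomial plus $\OO(\eps^4)$, with coefficients and remainder constant bounded uniformly for $\|f\|_\infty\le1$. By \eqref{F},
\[
T(\eps f)=\fb[v]-\fa[b]+\fa[b,\mathsf Bb]+\OO(\eps^4),
\]
where
\[
b=-\alpha\eps\int_{-1}^1v(d+\eps s)\,\Gamma_{\eps s}^*\sigma^f_s\dd s,\qquad
\mathsf B=-\alpha\eps\int_{-1}^1\Gamma^*_{\eps s}\sigma_s^f\,\Gamma_{\eps s}\dd s .
\]
The term $\fb[v]$ is tame because $v$ is smooth up to $d$ from either side. The term $\fa[b,\mathsf Bb]$ is tame because $\sfG$ is Lipschitz. By Lemma~\ref{lem:green}, the operator
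\[
v(d+s)v(d+s')\sfG(s,s')-v(d)^2\sfG_0(s-s')
\]
is an affine function of $(s,s')$ plus $\OO(s^2+s'^2)$. The kernel of $\sfG_0(s)$ is $\mathcal K(x-x',s)$, where $\mathcal K(x,s)=K_0(\kappa\sqrt{x^2+s^2})/(2\pi)$. Hence $T(\eps f)+\alpha\gamma Z$ is tame, where, with $g=\eps f$,
\begin{align*}
Z&=\iint\int_0^{g(x)}\!\!\int_0^{g(x')}\mathcal K(x-x',s-s')\dd s'\dd s\dd x\dd x'\\
&=\iint\Big(2\Theta\big(x-x',g(x)\big)-\Theta\big(x-x',g(x)-g(x')\big)\Big)\dd x\dd x',
\end{align*}
and $\Theta(x,t)=\int_0^t(t-s)\mathcal K(x,s)\dd s$. Since $|\partial_s^4\mathcal K|\le Cx^{-4}$, we have
\[
\Theta(x,t)=\frac{t^2}2\mathcal K(x,0)-\frac{t^4}{24}\mathcal N(x)+\OO\Big(\frac{t^6}{x^4}\Big),\qquad\text{and also}\quad
\int_\R\Theta(x,t)\dd x=\frac{e^{-\kappa|t|}-1+\kappa|t|}{2\kappa^3}.
\]
The function $\mathcal K(\cdot,0)$ is integrable, and $(f(x)-f(x'))^6(x-x')^{-4}$ is integrable for Lipschitz $f$. Thus $T(\eps f)+\eps^4D(f)$ is tame up to a term $\OO(\eps^6)$ whose constant depends on $f$. Comparing Taylor coefficients gives the required bounds.

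\smallskip\noindent\emph{Step 2.} We have $\mathcal N>0$ and $\mathcal N(x)\sim1/(2\pi x^2)$ at $0$. By Fatou's lemma, $D$ tends to infinity along bounded Lipschitz approximations of the characteristic function of an interval. After normalization we get Lipschitz profiles $h_j$ with $D(h_j)=1$ and $\|h_j\|_\infty\to0$.

The differences $h_j(x)-h_j(x')$ are bounded in $L^4(\mathcal N(x-x')\dd x\dd x')$ and tend to zero pointwise. The Brezis--Lieb lemma \cite{BL83} says that $\|U+U_j\|_4^4-\|U_j\|_4^4\to\|U\|_4^4$ for every such sequence $U_j$ and every $U\in L^4$. So $D(f+\tau h_j)\to D(f)+\tau^4$. With $\mathbf t=(t_1,\dots,t_4)$, Step 1 gives
\begin{equation}\label{jump}
\mathbf t(f+\tau h_j)\to\mathbf t(f)-(0,0,0,\tau^4)
\end{equation}
for every Lipschitz profile $f$ and every $\tau\in\R$.

\smallskip\noindent\emph{Step 3.} Let $f\in\mathcal M$, let $\mathcal U$ be an open neighbourhood of $f$ in the supremum norm, and let $\eps_1>0$. We claim that there are $f^*\in\mathcal M\cap\mathcal U$ and $\eps',\eps''\in(-\eps_1,\eps_1)\setminus\{0\}$ such that
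\begin{equation}\label{signs}
T(\eps'f^*)>0,\qquad T(-\eps'f^*)>0,\qquad T(\eps''f^*)<0 .
\end{equation}
Choose an affine family of Lipschitz profiles $f_r$, $r\in\R^4$, with $f_0=f$, such that $r\mapsto\mathbf t(f_r)$ has invertible differential at $0$. The maps $(r,\tau)\mapsto\mathbf t(f_r+\tau h_j)$ are polynomials of degree at most four. By \eqref{jump} they converge locally uniformly with all derivatives. For large $j$, the implicit function theorem gives analytic curves $r_j(\tau)\to r(\tau)$ on a common interval around $0$, with $r_j(0)=r(0)=0$ and
\[
\mathbf t(f_{r_j(\tau)}+\tau h_j)=0,\qquad\mathbf t(f_{r(\tau)})=(0,0,0,\tau^4).
\]
The differentials in $r$ are invertible along these curves.

Each function $\tau\mapsto t_5(f_{r_j(\tau)}+\tau h_j)$ is analytic and non-zero at $0$. Choose $\tau\ne0$ outside the countable union of their zero sets, and so small that $f_{r(\tau)}\in\mathcal U$. Since $T(\eps f_{r(\tau)})=\tau^4\eps^4+\OO(\eps^5)$, we can fix a small $\eps'$ with $T(\pm\eps'f_{r(\tau)})>0$. The profiles $f_{r_j(\tau)}+\tau h_j$ belong to $\mathcal M$ and converge uniformly to $f_{r(\tau)}$. Let $f^*$ be one of them with $j$ large. Then $f^*\in\mathcal U$, and the first two inequalities hold by continuity of $T$. Finally, $T(\eps f^*)=t_5(f^*)\eps^5+\OO(\eps^6)$ changes sign at $0$, which gives $\eps''$.

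\smallskip\noindent\emph{Step 4.} The inequalities \eqref{signs} persist in a closed ball around $f^*$ in the Banach space of continuous profiles. Apply Step 3 repeatedly with $\eps_1\to0$, obtaining nested closed balls whose radii tend to zero. Their common point $f$ satisfies \eqref{signs} along sequences $\eps'_i\to0$ and $\eps_i''\to0$. Replacing $f$ by $-f$ if necessary, we may assume that infinitely many $\eps''_i$ are positive. Proposition~\ref{prop:root} gives $N_\alpha(|\eps_i'|f)=0$ and $N_\alpha(\eps_i''f)=1$, which proves (ii).\qed

\end{document}
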